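\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\title{Exterior Shifting of Surfaces via Stresses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, computer-free proof of the theorems of Keehn and Nevo that list the exterior shiftings of triangulated tori, projective planes and Klein bottles, and compute them in deterministic polynomial time. The algorithm we obtain works for every fixed closed surface.
\end{abstract}

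\section{Introduction}

Kalai's exterior shifting replaces a simplicial complex $K$ by a shifted complex $\Delta(K)$ with the same face numbers and Betti numbers; see~\cite{BK,KalaiSurvey}. Throughout, shifting is taken in characteristic zero. The faces of $\Delta(K)$ are read off from ranks of matrices with polynomial entries, so they are easy to find with randomness, but it is not clear how to find them efficiently without it.

For the torus, the projective plane and the Klein bottle, Bulavka, Nevo and Peled~\cite{BNP} proved that $(1,3,n)\in\Delta(K)$ for all $n$-vertex triangulations, a property equivalent to volume rigidity. Building on this, Keehn and Nevo~\cite{KN} proved the two theorems below for these three surfaces, and asked about higher genus. The shifting of a random Delaunay triangulation of any closed surface was later determined in~\cite{BNPtypical}.

First, we prove the algorithmic theorem, with no restriction on the genus. A \emph{surface} is always compact, connected and without boundary.

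\begin{theorem}\label{thm:alg}
For every surface there are an integer $p$ and a deterministic algorithm which, given an $n$-vertex triangulation $K$ of that surface, outputs $\Delta(K)$ in time $O(n^p)$.
\end{theorem}

For the three surfaces of~\cite{KN} one can even take $p=1$; see Remark~\ref{rem:linear}.

Second, we prove the characterization. Write faces as increasing tuples, and let $\leq_p$ be the coordinatewise order on tuples of equal length. A set of faces \emph{generates} the smallest shifted complex containing it.

\begin{theorem}[Keehn--Nevo]\label{thm:list}
The exterior shiftings of the $n$-vertex triangulations of each surface below are exactly the complexes generated by those of the listed sets in which no entry exceeds $n$.

(i) The torus:
\begin{align*}
\mathcal T_1&=\{(2,3,4),(1,3,n),(1,4,7),(1,5,6),(3,n),(6,7)\},\\
\mathcal T_2&=\{(2,3,4),(1,3,n),(1,4,8),(3,n),(4,8),(5,7)\},\\
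\mathcal T_3&=\{(2,3,4),(1,3,n),(1,4,8),(3,n),(4,9),(5,6)\},\\
\mathcal T_4&=\{(2,3,4),(1,3,n),(1,4,8),(3,n),(4,10)\}.
\end{align*}

(ii) The projective plane:
\begin{align*}
\mathcal P_1&=\{(1,3,n),(1,5,6),(3,n),(5,6)\},\\
\mathcal P_2&=\{(1,3,n),(1,4,7),(3,n),(4,7)\}.
\end{align*}

(iii) The Klein bottle:
\begin{align*}
\mathcal{KB}_1&=\{(1,3,n),(1,4,8),(1,5,6),(3,n),(4,8),(5,7)\},\\
\mathcal{KB}_2&=\{(1,3,n),(1,4,9),(3,n),(4,9),(5,6)\},\\
\mathcal{KB}_3&=\{(1,3,n),(1,4,9),(3,n),(4,10)\}.
\end{align*}
\end{theorem}

Each set consists of the $\leq_p$-maximal edges and triangles, except that $(3,n)$ and $(1,3,n)$ may be redundant for the least admissible $n$.

The proof in~\cite{KN} reorders vertex splits and analyzes regions of the surface, called critical, in which edges can safely be contracted. It then uses the lists of irreducible triangulations and computer calculations on triangulations with up to $13$ vertices. The result of~\cite{BNP} also rests on these lists and on a computer check. Our proof uses none of this. We work with \emph{stresses}, which are skew-symmetric matrices supported on the edges of $K$ that annihilate several generic vectors. There are three main steps.
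\begin{itemize}
\item An induction over minimal cycles modulo $2$ gives $(1,3,n)\in\Delta(K)$ for all surfaces. We use Fogelsanger's decomposition~\cite{Fog} and Whiteley's specialization~\cite{Whiteley}, the latter as in~\cite[Lemma 3.1]{BNP}. In~\cite[Section 5]{BNP} this route was blocked by the triangles that the decomposition adds to $K$. We observe that only their sum is needed.
\item Differentiating a stress shows that all $4$-stresses live on a bounded number of vertices. Together with the first step, this gives Theorem~\ref{thm:alg}.
\item Differentiating an intersection number modulo $2$ shows that, on the three surfaces, the edges of $\Delta(K)$ determine its triangles. The idea of extracting a square by differentiation in characteristic $2$ is due to Papadakis and Petrotou~\cite{PP}; see also~\cite{APP}.
\end{itemize}

\textbf{Outline.} Section~\ref{sec:prelim} states the classical facts we use and translates shifting into stresses. Section~\ref{sec:volume} carries out the first step, and Section~\ref{sec:stress} the other two. Both theorems are deduced in Section~\ref{sec:alg}, and Section~\ref{sec:remarks} discusses two conjectures on higher genus.

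\section{Preliminaries}\label{sec:prelim}

\subsection{Combinatorial Topology}

Let $K$ be a triangulated surface on the vertex set $[n]$, with rational Betti numbers $b_i$ and Euler genus $g=2-\chi(K)$. It has $3n-6+3g$ edges. The triple $(g,b_1,b_2)$ is $(1,0,0)$ for the projective plane, $(2,2,1)$ for the torus and $(2,1,0)$ for the Klein bottle. We write $a\cdot b$ for the intersection number of two $1$-cycles modulo $2$. The following facts are classical.

\begin{itemize}
\item[(F1)] The projective plane, the torus and the Klein bottle have triangulations with $6$, $7$ and $8$ vertices respectively; see~\cite{Lutz}.
\item[(F2)] By Euler's formula, a simple graph with $m\geq3$ vertices in the Klein bottle has at most $3m$ edges, and at most $2m$ if it has no $3$-cycle. The complete graph $K_7$ does not embed in the Klein bottle~\cite{Franklin}.
\item[(F3)] On the torus, let $\alpha,\beta$ be integral cocycles representing a basis of $H^1(K;\Z)$. Then $a\cdot b=\alpha(a)\beta(b)+\beta(a)\alpha(b)$.
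\item[(F4)] On the Klein bottle, let $\alpha$ be an integral cocycle generating $H^1(K;\Z)\cong\Z$. If $\alpha(a)=\alpha(b)=0$, then $a\cdot b=0$. (The only nonzero class modulo $2$ killed by $\alpha$ is the fiber of the fibration over the circle, which can be pushed off itself.)
\end{itemize}

We also need the standard local formula for intersection numbers. At each vertex $w$, order the incident edges linearly by going once around $w$, and call this order $<_w$.

\begin{lemma}\label{lem:intersection}
There are constants $\varepsilon_e\in\F_2$ such that all $1$-cycles $a,b$ modulo $2$ satisfy
\[
a\cdot b=\sum_w\ \sum_{e<_w e'}a_eb_{e'}+\sum_e\varepsilon_ea_eb_e .
\]
\end{lemma}

\begin{proof}
Draw a second copy of the graph of $K$, placing the copy of each vertex $w$ near $w$, between its last and first edges. The copy of an edge $e'$ at $w$ circles around $w$, crossing exactly the edges $e<_we'$, and then runs alongside $e'$. If its two halves arrive on opposite sides of $e'$, join them by crossing $e'$ once and put $\varepsilon_{e'}=1$; otherwise put $\varepsilon_{e'}=0$. The formula counts the crossings of $a$ with the copy of $b$.
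\end{proof}

By bilinearity, (F3), (F4) and Lemma~\ref{lem:intersection} remain valid for cycles with coefficients in any commutative $\F_2$-algebra.

\subsection{Algebraic Shifting}

Let $x=(x_{iv})_{i,v\in[n]}$ be indeterminates, let $F=\Q(x)$, and put $f_i=\sum_vx_{iv}e_v\in F^n$. The exterior face ring $\bigwedge K$ is the quotient of $\bigwedge F^n$ by the monomials $e_\sigma$ with $\sigma\notin K$. A set $\sigma=(i_1,\dots,i_r)$ belongs to $\Delta(K)$ if, in $\bigwedge K$, the product $f_\sigma=f_{i_1}\wedge\dots\wedge f_{i_r}$ is not spanned by the lexicographically earlier products of the same degree. Then $\Delta(K)$ is a simplicial complex with the face numbers of $K$, and it is \emph{shifted}, that is, closed downward under $\leq_p$~\cite{BK}.

\begin{definition}
A \emph{$k$-stress} of a graph $G$ with vertices in $[n]$ is a skew-symmetric $n\times n$ matrix $z$ over $F$ such that $z_{uv}=0$ unless $uv\in G$, and $zf_1=\dots=zf_k=0$. These matrices form a space $Z_k(G)$. For the graph of $K$ we write $Z_k$, and we let $B_k$ consist of those $z\in Z_k$ for which
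\begin{equation}\label{eq:B}
\sum_{u<v}\alpha(u,v)\,z_{uv}\,x_{1u}x_{1v}=0\quad\text{for all rational $1$-cocycles $\alpha$ of $K$.}
\end{equation}
Put $s_k=\dim Z_k$ and $t_k=\dim B_k$.
\end{definition}

Stresses are the linear dependencies of Kalai's hyperconnectivity matroid~\cite{KalaiHyper}. The number $\dim Z_k(G)$ depends only on $k$ and the isomorphism type of $G$. Any $k$ of the vectors $(x_{1v},\dots,x_{kv})$ are independent, so
\begin{equation}\label{eq:degree}
\text{a nonzero row of a $k$-stress has at least $k+1$ nonzero entries.}
\end{equation}
The map $z\mapsto(z_{uv}x_{1u}x_{1v})$ identifies $Z_1$ with the $1$-cycles of $K$ and $B_1$ with the $1$-boundaries. Hence $s_1-t_1=b_1$, and in~\eqref{eq:B} it suffices to test a basis of cohomology.

The next lemma is a dual form of the corank formulas in~\cite[Section 2]{KN}.

\begin{lemma}\label{lem:dictionary}
For $k\geq1$, the complex $\Delta(K)$ has exactly $s_k$ edges $(i,j)$ with $i>k$, and exactly $t_k$ triangles $(1,i,j)$ with $i>k$. It has $b_2$ triangles avoiding the vertex $1$.
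\end{lemma}

\begin{proof}
The skew-symmetric matrices supported on edges form the dual of $\bigwedge^2K$, through $\langle z,a\wedge b\rangle=a^Tzb$. The pairs $(i,j)$ with $i\leq k$ form a lexicographic initial segment, whose products span $T=\sum_{i\leq k}f_i\wedge F^n$. The annihilator of $T$ is $Z_k$, which gives the count of edges.

Multiplication by $\sum_ve_v$ is the coboundary map, and the automorphism $e_v\mapsto x_{1v}e_v$ turns it into multiplication by $f_1$. The triples containing $1$ form an initial segment spanning $f_1\wedge\bigwedge^2K$, which therefore has codimension $b_2$. The triples $(1,i,j)$ with $i\leq k$ form an initial segment spanning $f_1\wedge T$. So the number of triangles $(1,i,j)\in\Delta(K)$ with $i>k$ is the codimension of $T+N$ in $\bigwedge^2K$, where $N$ is the kernel of multiplication by $f_1$. As $N$ is spanned by the rescaled cocycles $\sum_{u<v}\alpha(u,v)x_{1u}x_{1v}\,e_u\wedge e_v$, the annihilator of $T+N$ is $B_k$.
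\end{proof}

\section{Edge Contraction and Volume Rigidity}\label{sec:volume}

In this section a set of triangles is regarded as a chain modulo $2$. A \emph{circuit} is a minimal nonempty set of triangles with zero boundary. Every $2$-cycle is a disjoint union of circuits, and the triangles of a surface form a circuit.

Put $q_v=(x_{2v},x_{3v})\in\F_2(x)^2$, and use the standard bilinear form on this plane. Given vectors $m_v\in\F_2(x)^2$, let $\rho_m$ be the coboundary of the cochain $ab\mapsto\langle q_a,m_b\rangle+\langle q_b,m_a\rangle$. Thus the value of $\rho_m$ on a $2$-chain depends only on the boundary of that chain, and
\begin{equation}\label{eq:rho}
\rho_m(abc)=\langle q_b-q_a,\,m_c-m_a\rangle+\langle q_c-q_a,\,m_b-m_a\rangle .
\end{equation}

\begin{definition}
A \emph{motion} of a nonempty set $P$ of triangles is an assignment $m$ on its vertices with $\rho_m(\sigma)=0$ for all $\sigma\in P$. The motions $m_v=Mq_v+c$, with $M$ a symmetric $2\times2$ matrix, are \emph{trivial}. We call $P$ \emph{rigid} if it has no other motions.
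\end{definition}

A trivial motion vanishing at three vertices is zero. Hence the trivial motions form a $5$-dimensional space, and a single triangle is rigid. Given vertices $u\neq v$, let $\pi$ be the map sending $v$ to $u$ and fixing all other vertices.

\begin{lemma}\label{lem:contract}
Let $P$ be a set of triangles, none containing the edge $uv$, whose set of images $\pi(P)$ is rigid. If $\partial P=\sum_{w\in W}\partial(uvw)$ and $w_0\in W$, then $P\cup\{uvw_0\}$ is rigid.
\end{lemma}

\begin{proof}
The edge $uv$ does not occur in $\partial P$, so $|W|$ is even and thus at least $2$. Also $u$, $v$ and all $w\in W$ are vertices of $P$. The motions of $P\cup\{uvw_0\}$ are the solutions of
\[
\rho_m(\sigma)=0\ \ (\sigma\in P),\qquad \rho_m(uvw_0)=0,\qquad \sum_{w\in W}\rho_m(uvw)=0,
\]
since the last equation is the sum of the equations for $P$. Substitute $q_u$ for $q_v$; this cannot lower the dimension of the solution space. By~\eqref{eq:rho}, the last two equations now say that $m_v-m_u$ is orthogonal to $q_{w_0}-q_u$ and to $\sum_{w\in W}(q_w-q_u)$. These two vectors are independent because $|W|\geq2$, so $m_v=m_u$. The other equations then say that $m$ is a motion of $\pi(P)$. The solution space therefore has dimension at most $5$.
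\end{proof}

\begin{proposition}\label{prop:circuit}
Every circuit $C$ is rigid.
\end{proposition}

\begin{proof}
We use induction on the number of vertices. Fix an edge $uv$ of $C$. The chain map $\pi_*$ kills triangles containing $uv$ and pairs of the form $\{uab,vab\}$. The remaining triangles of $C$ have distinct images, which form a cycle. So $C$ can be partitioned into \emph{pieces} of three kinds: single triangles $uvw$, pairs $\{uab,vab\}$, and sets that $\pi$ maps bijectively onto circuits. For the last two kinds $\pi(P)$ is rigid, being a triangle or a circuit with fewer vertices.

Every piece $P$ satisfies $\pi_*\partial P=0$. On $1$-chains, the kernel of $\pi_*$ is spanned by the edge $uv$ and the cycles $\partial(uvw)$. As $\partial P$ is a cycle, we get $\partial P=\sum_{w\in W(P)}\partial(uvw)$ for a set $W(P)$ of vertices of $P$. Since $\partial C=0$, each $w$ lies in an even number of the sets $W(P)$.

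Let $m$ be a motion of $C$. After subtracting a trivial motion, $m$ vanishes on some triangle of $C$ containing $uv$. Call a piece \emph{still} if $m$ vanishes on its vertices. If $m_w=0$ for some $w\in W(P)$, then $P$ is still: the restriction of $m$ is a motion of $P\cup\{uvw\}$, which is rigid (by Lemma~\ref{lem:contract}, unless it is a single triangle), and it vanishes at $u,v,w$. So for each $w$, either all the pieces with $w\in W(P)$ are still, or none is. The union of the still pieces is therefore a nonempty cycle. By minimality it is $C$, and $m=0$.
\end{proof}

\begin{corollary}\label{cor:shape}
For every triangulated surface $K$ we have $(1,3,n)\in\Delta(K)$, $s_3=3g$ and $t_3=3g-b_1$. The edges and triangles of $\Delta(K)$ are:
\begin{itemize}
\item all $(i,j)$ and all $(1,i,j)$ with $i\leq3$, and $(2,3,4)$ if $b_2=1$;
\item for $k\geq4$, the edges $(k,j)$ with $k<j\leq k+s_{k-1}-s_k$;
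\item for $k\geq4$, the triangles $(1,k,j)$ with $k<j\leq k+t_{k-1}-t_k$.
\end{itemize}
\end{corollary}

\begin{proof}
The map $(a,b)\mapsto f_1\wedge(f_2\wedge a+f_3\wedge b)$ from $F^n\oplus F^n$ to $\bigwedge^3K$ has a matrix over $\Z[x]$. Setting all $x_{1v}=1$ and reducing modulo $2$ gives the matrix of $m\mapsto\rho_m$, whose rank is $2n-5$ by Proposition~\ref{prop:circuit}. So the original rank is at least $2n-5$. The image is spanned by the $2n-5$ products $f_\sigma$ with $\sigma\leq_{\mathrm{lex}}(1,3,n)$, so all these $\sigma$ lie in $\Delta(K)$.

Consequently $\Delta(K)$ contains all $3n-6$ edges $(i,j)$ with $i\leq3$. Lemma~\ref{lem:dictionary} gives $s_3=3g$ and $s_1-s_3=2n-5=t_1-t_3$, whence $t_3=3g-b_1$. The list follows from the same lemma and shiftedness.
\end{proof}

\section{Stresses}\label{sec:stress}

\subsection{How many vertices carry a stress?}

The first paragraph of the next proof is the usual rank bound for locally linearly dependent operators; compare~\cite{BS}. We write $K[S]$ for the graph induced on a set $S$ of vertices.

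\begin{proposition}\label{prop:support}
There is a set $S$ of at most $15g$ vertices with $Z_4=Z_4(K[S])$.
\end{proposition}

\begin{proof}
Let $U\subseteq F^n$ be the span of all columns, or equivalently all rows, of all $z\in Z_4$, and let $r=\dim U$. For $z\in Z_4$ put $z'=\partial z/\partial x_{4v}$. Differentiating the equations $zf_i=0$ gives $z'\in Z_3$ and $ze_v=-z'f_4$. Hence $U\subseteq Z_3f_4$, and $r\leq s_3=3g$.

Let $S$ be the set of coordinates that do not vanish identically on $U$, so that $Z_4=Z_4(K[S])$. Restrict all vectors and matrices to $S$. Let $\mathcal D$ be the space of diagonal matrices $D$ for which $Df_1,\dots,Df_4$ are orthogonal to $U$. It contains the identity, and $\dim\mathcal D\geq|S|-4r$.

For $D\in\mathcal D$ and $z\in Z_4$ we have $zDf_i=0$ for $i\leq 4$, so $DzD\in Z_4$. If $D$ is invertible, the columns of $DzD$ are nonzero multiples of those of $Dz$, and therefore $DU\subseteq U$. Adding a multiple of the identity extends this inclusion to all $D\in\mathcal D$. As $F$ is infinite, some $h\in U$ has no zero coordinate in $S$. Then $D\mapsto Dh$ embeds $\mathcal D$ in $U$. Thus $|S|-4r\leq r$, and $|S|\leq 5r\leq15g$.
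\end{proof}

The rest of this section is needed only for Theorem~\ref{thm:list}.

\subsection{Stresses and homology}

Take new variables $y=(y_1,\dots,y_4)$ and put $p_v=\sum_{i=1}^4x_{iv}y_i$. The equations of a $4$-stress $z$ read $\sum_vz_{uv}p_v=0$ for each $u$. Hence the coefficients $z_{uv}p_up_v$ define a $1$-cycle. Its value on an integral cocycle $\alpha$ is the quadratic form
\[
Q_\alpha(z)=\sum_{u<v}\alpha(u,v)\,z_{uv}\,p_up_v\in F[y].
\]

\begin{proposition}\label{prop:periods}
Let $0\neq z\in Z_4$, and take $\alpha,\beta$ as in (F3) and (F4).

(i) On the Klein bottle, $Q_\alpha(z)\neq0$.

(ii) On the torus, $Q_\alpha(z)$ and $Q_\beta(z)$ are nonzero and coprime in $F[y]$.
\end{proposition}

\begin{proof}
Scale $z$ so that its entries lie in $\Z[x]$ and some entry $z_{uv}$ is not divisible by $2$. Fix these $u,v$. We compute in the commutative ring
\[
A=\F_2[x,y]/(y_1^2,\dots,y_4^2),
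\]
where every form of positive degree in $y$ has square zero. In particular $p_w^2=0$ for all $w$. Let $\zeta$ be the $1$-cycle over $A$ with $\zeta_{ab}=z_{ab}p_ap_b$, and consider the derivations $D=\partial/\partial x_{1u}$ and $D'=\partial/\partial x_{2v}$ of $A$. Then $D\zeta$ is also a cycle. We claim that
\begin{equation}\label{eq:nonzero}
\zeta\cdot D\zeta\neq0 .
\end{equation}

If two edges $e,e'$, possibly equal, share a vertex $w\neq u$, then $p_w$ divides both $\zeta_e$ and $D\zeta_{e'}$, so their product is zero. In Lemma~\ref{lem:intersection} only the pairs of distinct edges at $u$ survive. Put $\eta_w=z_{uw}p_w$, so that $\zeta_{uw}=p_u\eta_w$ and $\sum_w\eta_w=0$. From $Dp_u=y_1$ and $p_u^2=0$ we obtain
\[
\zeta\cdot D\zeta=y_1p_u\sum_{w<w'}\eta_w\eta_{w'} .
\]
Next, since $\sum_{w'\neq w}\eta_{w'}=\eta_w$,
\[
D'\sum_{w<w'}\eta_w\eta_{w'}=\sum_w\eta_w\,D'\eta_w=\sum_wz_{uw}^2\,p_w\,D'p_w=z_{uv}^2\,p_v\,y_2 .
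\]
As $D'p_u=0$, it follows that
\[
D'(\zeta\cdot D\zeta)=z_{uv}^2\,(x_{3u}x_{4v}+x_{4u}x_{3v})\,y_1y_2y_3y_4\neq0,
\]
which proves~\eqref{eq:nonzero}.

(i) If $Q_\alpha(z)=0$, then $\alpha(\zeta)=0$ and $\alpha(D\zeta)=D\alpha(\zeta)=0$. By (F4) this contradicts~\eqref{eq:nonzero}.

(ii) By (F3), $\zeta\cdot D\zeta=D\bigl(\alpha(\zeta)\beta(\zeta)\bigr)$, so $Q_\alpha(z)Q_\beta(z)$ has nonzero image in $A$. In particular both forms are nonzero. If they were not coprime, Gauss's lemma would give a common factor $h$ in $\Z[x,y]$, homogeneous of positive degree in $y$. Their product would be divisible by $h^2$, which is zero in $A$.
\end{proof}

\begin{corollary}\label{cor:t}
On the projective plane, the torus and the Klein bottle, $t_4=\max(0,s_4-b_1)$.
\end{corollary}

\begin{proof}
For $\tau\in\Q^4$, let $L_\tau\colon Z_4\to F^{b_1}$ evaluate the forms $Q_\alpha(z)$ at $y=\tau$, where $\alpha$ runs over our basis of $H^1(K;\Z)$. By~\eqref{eq:B}, $B_4=\ker L_{(1,0,0,0)}$. If $\tau_1\neq0$, the substitution $x_{1v}\mapsto\sum_i\tau_ix_{iv}$ is an automorphism of $F$ that preserves the span of $f_1,\dots,f_4$. Applied entrywise, it maps $Z_4$ onto itself and $B_4$ onto $\ker L_\tau$. So all these $L_\tau$ have rank $s_4-t_4$. A nonzero polynomial cannot vanish at all such $\tau$. Hence $s_4-t_4$ is the rank over $F(y)$ of the $b_1\times s_4$ matrix $(Q_\alpha(z))$, with $z$ running over a basis of $Z_4$.

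We must show that this rank is $\min(b_1,s_4)$. Proposition~\ref{prop:periods} settles the case where the minimum is at most $1$. Otherwise $K$ is a torus and there are independent $z,z'\in Z_4$. Suppose that $Q_\alpha(z)Q_\beta(z')=Q_\beta(z)Q_\alpha(z')$. By coprimality, $Q_\alpha(z')=c\,Q_\alpha(z)$ for some $c\in F$. Then $Q_\alpha(z'-cz)=0$, contrary to Proposition~\ref{prop:periods}.
\end{proof}

\subsection{The Klein bottle has no 5-stress}

\begin{lemma}\label{lem:klein}
On the Klein bottle, $s_5=0$.
\end{lemma}

\begin{proof}
Suppose $0\neq z\in Z_5$. Let $H$ be the graph formed by the edges with $z_{uv}\neq0$, and let $N_u$ be the set of neighbors of $u$ in $H$. By~\eqref{eq:degree} and (F2), $H$ is $6$-regular and has a $3$-cycle.

For a $5$-set $X$ put $[X]=\det(x_{ia})_{i\leq5,\,a\in X}$. These polynomials are irreducible and pairwise non-proportional. By Cramer's rule, $z_{uv}=\pm c_u[N_u-v]$ for $v\in N_u$, with $c_u\neq0$. Multiplying the relations $z_{uv}=-z_{vu}$ around any $3$-cycle $uvw$ gives
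\[
[N_u-v]\,[N_v-w]\,[N_w-u]=\pm[N_v-u]\,[N_w-v]\,[N_u-w].
\]
By unique factorization, $N_u-v$ is one of the three sets on the right. It contains $w$, so it equals $N_v-u$. Thus two vertices on a common $3$-cycle have the same closed neighborhood. Every other neighbor of $u$ now forms a $3$-cycle with $u$ and $v$, so it has this closed neighborhood too. Hence $H$ contains $K_7$, contradicting (F2).
\end{proof}

\section{An Algorithm for Shifting a Surface}\label{sec:alg}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
By Corollary~\ref{cor:shape}, for a given surface and $n$ the complex $\Delta(K)$ is determined by
\[
\lambda=(s_3-s_4,\,s_4-s_5,\dots)\quad\text{and}\quad\mu=(t_3-t_4,\,t_4-t_5,\dots),
\]
which sum to $3g$ and $3g-b_1$. By shiftedness, both sequences decrease strictly until they reach zero. The partitions of $3,4,5,6$ into distinct parts are
\[
3,\ 2{+}1;\qquad 4,\ 3{+}1;\qquad 5,\ 4{+}1,\ 3{+}2;\qquad 6,\ 5{+}1,\ 4{+}2,\ 3{+}2{+}1,
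\]
and each is determined by its sum and its first part. So $s_4$ determines $\lambda$, and by Corollary~\ref{cor:t} it determines $\mu$ as well. Lemma~\ref{lem:klein} excludes $\lambda=(3,2,1)$ on the Klein bottle. This leaves the following cases.
\[
\begin{array}{l|c|c|c|c}
\text{surface}&s_4&\lambda&\mu&\text{generators}\\\hline
\text{torus}&3&(3,2,1)&(3,1)&\mathcal T_1\\
&2&(4,2)&(4)&\mathcal T_2\\
&1&(5,1)&(4)&\mathcal T_3\\
&0&(6)&(4)&\mathcal T_4\\\hline
\text{projective plane}&1&(2,1)&(2,1)&\mathcal P_1\\
&0&(3)&(3)&\mathcal P_2\\\hline
\text{Klein bottle}&2&(4,2)&(4,1)&\mathcal{KB}_1\\
&1&(5,1)&(5)&\mathcal{KB}_2\\
&0&(6)&(5)&\mathcal{KB}_3
\end{array}
\]

In each row, the condition that no entry of a generator exceeds $n$ reads $n\geq4+\lambda_1=4+3g-s_4$. It is clearly necessary. In particular, the triangulations in (F1) must belong to the first row for their surface, and they attain equality.

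To reach all other admissible pairs $(n,s_4)$, subdivide. A vertex inserted in a triangle has degree $3$, so by~\eqref{eq:degree} it leaves $s_4$ unchanged. A vertex inserted in an edge $uv$ has degree $4$, so the new $4$-stresses are the old ones with $z_{uv}=0$. If $s_4>0$, a suitable choice of $uv$ therefore lowers $s_4$ by exactly one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
The surface, and thus $g$, is fixed. The algorithm is as follows.

\medskip
\underline{Step 1.} Among all sets $S$ of $\min(n,15g)$ vertices, find one that maximizes $\dim Z_4(K[S])$.

\underline{Step 2.} By Gaussian elimination over $\Q$, find a basis for the restrictions to $K[S]$ of the $1$-cocycles of $K$.

\underline{Step 3.} For $4\leq k\leq|S|$, compute the dimensions of $Z_k(K[S])$ and of its subspace cut out by~\eqref{eq:B}. Take these as $s_k$ and $t_k$, and take $s_k=t_k=0$ for the remaining $k\geq4$.

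\underline{Step 4.} Output the complex described in Corollary~\ref{cor:shape}.
\medskip

By Proposition~\ref{prop:support}, the set found in Step 1 satisfies $Z_4(K[S])=Z_4$. For $k\geq4$ we have $Z_k\subseteq Z_4$, so $Z_k=Z_k(K[S])$, and by~\eqref{eq:degree} this space is zero when $k>|S|$. Thus the output is correct.

Each dimension in Steps 1 and 3 is the nullity of a matrix of bounded size, whose entries are polynomials of degree at most $2$ in a bounded number of variables. It can be found by expanding all minors, using a bounded number of arithmetic operations on rationals of polynomial bit length. Step 1 examines $O(n^{15g})$ sets, and Steps 2 and 4 take polynomial time.
\end{proof}

\begin{remark}\label{rem:linear}
On the three surfaces of Theorem~\ref{thm:list}, the table shows that only $s_4$ is needed. By Proposition~\ref{prop:support}, $s_4$ is the maximum of $\dim Z_4(H)$ over the subgraphs $H$ of $K$ with at most $30$ vertices. Eppstein~\cite{Eppstein} proved that, for a fixed graph $H$, one can decide in time $O(n)$ whether an $n$-vertex graph of bounded genus has a subgraph isomorphic to $H$. Running this test for the finitely many $H$ yields $\Delta(K)$ in time $O(n)$, although with a very large constant. The bounds in~\cite{KN} are $O(n^5)$ for the projective plane and $O(n^8)$ for the other two surfaces.
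\end{remark}

\section{Concluding remarks}\label{sec:remarks}

\textbf{Volume rigidity.} In a circuit, the equation $\rho_m(\sigma)=0$ of any one triangle is the sum of the others. So the proof of Corollary~\ref{cor:shape} gives $(1,3,n)\in\Delta(K\setminus\{\sigma\})$ for every triangle $\sigma$ of a triangulated surface $K$. By the characterization of volume rigidity in~\cite{BNP}, this confirms Conjecture 5.1 there.

\medskip
\textbf{Higher genus.} Corollary~\ref{cor:t} fails on the double torus. Take the quadrangulation of the torus by $K_5$ and cone each of its five faces. Let $K$ be the connected sum of this torus with the $7$-vertex torus along a triangle. The seven vertices outside $K_7$ can be deleted one at a time, each having degree at most $4$ when it is deleted. So $Z_4=Z_4(K_7)$ by~\eqref{eq:degree}, and $s_4=3<b_1$. Yet $t_4\geq1$, because $K_7$ lies in a punctured torus, whose first Betti number is $2$.

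Here $s_3=12$ and $t_3=8$, so $\Delta(K)$ contains $(4,13)$ and $(1,5,6)$ but not $(1,4,13)$. Thus the edges $\sigma$ with $\{1\}\cup\sigma\in\Delta(K)$ need not come lexicographically first among the edges of $\Delta(K)$, contrary to Conjecture 1.3 in the May 2024 version of~\cite{KN}.

\end{document}
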